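\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\title[Rigid Parts of Dense Frameworks]{On the Rigid Parts Problem for Dense Planar Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many edges force a planar framework on $n$ vertices, no three of them collinear, to have a rigid part. Raz and Solymosi placed the answer between $n\log n$ and $n^{3/2}\log n$, up to constants, and left open whether their upper bound is tight. We prove that both bounds are off by a power of $n$. On the one hand, $O_\eps(n^{4/3+\eps})$ edges suffice. On the other, there are frameworks with $n^{1+\delta}$ edges that move in such a way that every angle between adjacent edges changes.
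\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} is a graph with its vertices placed at distinct points of $\R^2$. It is \emph{rigid} if every nearby placement with the same edge lengths is congruent to the given one. By a \emph{rigid part} we mean a rigid subframework on at least four vertices. Raz and Solymosi \cite{RS} proved that a framework on $n$ vertices, no three of them collinear, has a rigid part once it has $Cn^{3/2}\log n$ edges. They also gave examples with $cn\log n$ edges and no rigid part, and raised the question of whether their theorem is tight. We know of no later improvement of either bound.

Theorem~\ref{thm:upper} below answers this question in the negative, by lowering the exponent from $3/2$ to $4/3+\eps$. Theorem~\ref{thm:lower} shows that the exponent cannot be brought arbitrarily close to $1$.

The construction behind the latter theorem can be phrased in terms of an idea of Murphy, Petridis, Pham, Rudnev and Stevens \cite{MPPRS}. In their work on pinned distances over finite fields, they observed that the \emph{Blaschke--Gr\"unwald kinematic mapping} turns the axial symmetry of two segments of equal length into an incidence between a point and a plane. They used this to show that symmetric pairs of segments are rare. We find many pairs of rotating segments that stay symmetric at all times.

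\medskip
The difficulty of the problem lies in the fact that the placement need not be generic. Some assumption on collinearity is necessary, because of Dixon's mechanism \cite{Dixon}. If the two classes of a complete bipartite graph are placed at points $(\sqrt{a+t},0)$ and $(0,\sqrt{b-t})$, then the edge lengths do not depend on $t$.

The upper bound in \cite{RS} compares two placements of the graph. Each vertex is represented by the line of rigid motions taking its first position to its second, and the incidence theorem of Guth and Katz \cite{GK} is applied to these lines. This is where the exponent $3/2$ comes from.

Pach, Raz and Solymosi \cite{PRS} later connected the problem with the unit distance problem of Erd\H{o}s. They conjectured that $n^{7/6}$ edges force a rigid part, under a non-collinearity assumption on the neighbours of each vertex. They showed that this would improve the bound $O(n^{4/3})$ of Spencer, Szemer\'edi and Trotter \cite{SST}.

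We do not decide this conjecture, and we do not determine the true exponent. We do prove two facts about the conjecture. It implies the bound $O(n^{7/6})$ for the analogue of the unit distance problem in which a hyperbola replaces the circle. Moreover, it becomes false if the Euclidean plane is replaced by the Lorentzian one.

We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ when $X\le CY$ for a constant $C$. Subscripts indicate parameters on which $C$ may depend. The imaginary unit is denoted by $\ii$.

\section{Results and discussion of techniques}

\subsection{Main results}
Our first result is the upper bound.

\begin{thm}[Dense frameworks have rigid parts]\label{thm:upper}
For every $\eps>0$ there is a constant $C$ with the following property. Every framework on $n$ vertices, no three of them collinear, with more than $Cn^{4/3+\eps}$ edges has a rigid part.
\end{thm}

The same proof gives a rigid part with at least any prescribed number of vertices, at the cost of increasing $C$. Our second result goes in the opposite direction.

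\begin{thm}[Dense frameworks without rigid parts]\label{thm:lower}
There is $\delta>0$ such that, for all large $n$, some framework on $n$ vertices, no three of them collinear, has $\gg n^{1+\delta}$ edges and no rigid subframework on three or more vertices.
\end{thm}

We deduce Theorem~\ref{thm:lower} from a statement that converts any arrangement of points and translates of a hyperbola into a mechanism.

\begin{thm}[From hyperbolas to mechanisms]\label{thm:transfer}
Let $S\subset\R^2$ be finite and partitioned as $S_+\cup S_-$. Join $(x,y)\in S_+$ to $(x',y')\in S_-$ whenever
\begin{equation}\label{eq:hyp}
(x-x')(y-y')=2.
\end{equation}
The resulting graph can be realised as a framework with no rigid subframework on three or more vertices, in which no vertex has three collinear neighbours. If the points of $S$ have distinct second coordinates, then one can also ensure that no three vertices are collinear.
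\end{thm}

Every graph has a bipartite subgraph with at least half of its edges, so we obtain the following.

\begin{cor}\label{cor:barrier}
Let $\alpha>1$. Suppose that $O(n^\alpha)$ edges force a rigid part in every $n$-vertex framework in which no vertex has three collinear neighbours. Then any $n$ points of $\R^2$ determine $O(n^\alpha)$ solutions of \eqref{eq:hyp}.
\end{cor}

The Szemer\'edi--Trotter method bounds the number of such solutions by $O(n^{4/3})$, whereas the conjecture of \cite{PRS} would give $O(n^{7/6})$.

Finally, in the \emph{Lorentzian plane} the squared length of a vector $(z,w)\in\R^2$ is $zw$, and rigidity is defined in terms of squared lengths.

\begin{prop}[The Lorentzian plane]\label{prop:lorentz}
For infinitely many $n$ there is an $n$-vertex framework in the Lorentzian plane with $\gg n^{5/4}$ edges, in which no vertex has three collinear neighbours and no subframework on three or more vertices is rigid.
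\end{prop}

\subsection{Discussion of techniques}
We begin with Theorem~\ref{thm:transfer}. Attach each vertex by a crank of unit length to a fixed centre. Suppose that two cranks are mirror images of each other, with the centre of each reflected to the tip of the other. Then the distance between the tips equals the distance between the centres. Hence two tips can be joined by an edge if their cranks stay symmetric as they turn.

Under the kinematic mapping a turning crank traces a line, and symmetry is a bilinear condition. If we parametrise the lines linearly by time, then we need a quadratic polynomial in time to vanish. In general this amounts to three equations per edge.

We remove two of them by starting from segments with endpoints on two parallel lines, a configuration that also appears as exceptional in \cite{MPPRS}. The remaining equation is \eqref{eq:hyp}. Many solutions of it are then found in number fields of large degree. Here we follow the recent counterexamples to the unit distance conjecture \cite{OpenAI,Remarks} and to the real sum-product conjecture \cite{BSSZ}.

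A single symmetric pair of cranks is the classical antiparallelogram linkage. Chains of such linkages have been studied under the name of the discrete bicycle transformation \cite{TT}.

\medskip
For Theorem~\ref{thm:upper} we also study a motion, rather than two placements. The main estimate is the following.

\begin{thm}\label{thm:moving}
Let $n$ points move analytically in $\R^2$, with no three collinear at any time. Let $H$ be a graph on these points in which every edge has constant length, and no two adjacent edges make a constant angle. Then $H$ has $O_\eps(n^{4/3+\eps})$ edges, for every $\eps>0$.
\end{thm}

We record the position of each vertex at $k$ different times, which gives a point of $\R^{2k}$. The neighbours of a vertex then lie on a variety of dimension $k+1$. For large $k$ this is close to half the ambient dimension. That is the situation in which the partitioning method of Solymosi and Tao \cite{SolTao} gives the exponent $4/3$.

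The obstacle is that the points may lie on a subvariety of small dimension, inside which the neighbourhoods have more than half the dimension. Our key step, Claim~\ref{claim:dim}, shows that this forces collinear neighbours, as in Dixon's mechanism, or a repeated angle.

To pass from Theorem~\ref{thm:moving} to Theorem~\ref{thm:upper}, we use induction on the sets of vertices that move as rigid bodies.

\section{Preliminaries}

\subsection{Motions and bodies}\label{sec:bodies}
By the curve selection lemma, a framework fails to be rigid if and only if it has a \emph{flex} \cite{AR}. This is a real-analytic motion of the vertices, starting at the given placement, in which all edge lengths are constant but some distance between vertices is not. A disconnected framework is never rigid.

Fix a flex during which the vertices remain distinct. A \emph{body} is a maximal set of two or more vertices whose pairwise distances are all constant.

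\begin{lem}\label{lem:bodies}
Two vertices $a,b$ at constant distance lie in exactly one body. It consists of all vertices at constant distance from both $a$ and $b$. In particular, every edge lies in exactly one body, and a vertex outside a body has at most one neighbour in it.
\end{lem}

\begin{proof}
In the frame that moves with $a$ and $b$, a vertex at constant distance from both has at most two possible positions. By continuity it is at rest in this frame. So all such vertices are at constant distances from one another.
\end{proof}

\subsection{The kinematic mapping and axial symmetries}
Identify $\R^2$ with $\C$. An oriented unit segment can be written as $(o,z)$ with
\[
z=o+\bar q/q,
\]
where $q\in\C\setminus\{0\}$ is unique up to a real factor. The kinematic mapping sends this segment to the point
\[
[\,q:oq\,]\in\R\mathbb{P}^3,
\]
with $\C^2$ viewed as $\R^4$. Up to a linear change of coordinates, this is the mapping described in \cite[Chapter 11]{BR} and \cite[Section 3.2]{MPPRS}.

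For two unit segments $(o,z)$ and $(o',z')$, put
\begin{equation}\label{eq:B}
B=\im\big((o-o')qq'+\bar qq'\big).
\end{equation}
This is a real bilinear form in $(q,oq)$ and $(q',o'q')$, so $B=0$ is a point-plane incidence. The next lemma is the observation of \cite{MPPRS}, written in coordinates.

\begin{lem}\label{lem:kin}
There is a reflection taking $o$ to $z'$ and $z$ to $o'$ if and only if $B=0$. In that case
\begin{equation}\label{eq:edge}
z-z'=\overline{(o-o')}\cdot\frac{\bar q}{q}\cdot\frac{\bar q'}{q'},
\end{equation}
and in particular $|z-z'|=|o-o'|$.
\end{lem}

\begin{proof}
Expanding gives
\[
(z-z')qq'-\overline{(o-o')}\,\bar q\bar q'=2\ii B,
\]
so \eqref{eq:edge} is equivalent to $B=0$. The orientation-reversing isometry taking $o$ to $z'$ and $z$ to $o'$ is
\[
\phi(p)=z'-\frac{\bar q\bar q'}{qq'}\,\overline{(p-o)}.
\]
It is a reflection exactly when $\phi(z')=o$, and $\phi(z')-o=-2\ii B/(qq')$.
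\end{proof}

\subsection{Varieties and polynomial partitioning}\label{sec:varieties}
Varieties are complex and may be reducible. The degree of a variety is the sum of the degrees of its components. We use B\'ezout's inequality and quantifier elimination over $\C$; see \cite{Heintz}.

The latter enters in the following standard way. Let $E$ be an irreducible variety of bounded degree, and let a subset of $E$ be defined by a first-order formula of bounded complexity. Then either the subset or its complement lies in a proper subvariety of $E$ of bounded degree. The dimension and the Zariski closure of a member of a constructible family can be expressed by such formulas.

We also need two results on polynomial partitioning. The \emph{cells} of a real polynomial $g$ in $m$ variables are the connected components of $\R^m\setminus\{g=0\}$.

\begin{thm}[Guth and Katz {\cite[Theorem 4.1]{GK}}]\label{thm:GK}
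Let $P\subset\R^m$ be finite and let $R\ge1$. There is a non-zero polynomial of degree $O_m(R^{1/m})$ with $O_m(R)$ cells, each containing at most $|P|/R$ points of $P$.
\end{thm}

\begin{thm}[Solymosi and Tao {\cite[Theorem A.2]{SolTao}}]\label{thm:cross}
Let $W\subset\C^m$ be a variety of dimension at most $j$ and degree at most $D$, and let $g$ be a real polynomial of degree at most $d$, where $d\ge1$. Then the real points of $W$ meet $O_{m,D}(d^{\,j})$ cells of $g$.
\end{thm}

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:transfer}}

\subsection{Proof of Theorem~\ref{thm:transfer}}
Let $t$ be a real time parameter. To each $a=(x_a,y_a)\in S$ we assign a unit segment $(o_a,z_a(t))$, by setting
\[
\begin{array}{lll}
o_a=\ii x_a, & q_a=t+y_a+\ii & \text{if }a\in S_+,\\[2pt]
o_a=1+\ii x_a,\quad & q_a=1+\ii(t+y_a)\quad & \text{if }a\in S_-.
\end{array}
\]
The vertex $a$ is placed at the tip $z_a(t)=o_a+\bar q_a/q_a$. Writing $\eta_a=\pm1$ for $a\in S_\pm$, we have
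\begin{equation}\label{eq:traj}
z_a(t)=\ii x_a+\frac{1+\eta_a}{2}-\frac{2\ii}{t+y_a+\ii\eta_a}.
\end{equation}
These rational functions are pairwise distinct.

Let $a\in S_+$ and $b\in S_-$, and put $\Delta=x_a-x_b$. Then
\[
(o_a-o_b)q_a+\bar q_a=-\Delta+\ii\big(\Delta(t+y_a)-2\big).
\]
Multiplying by $q_b$ and taking imaginary parts, we find that the form \eqref{eq:B} equals
\[
B=(x_a-x_b)(y_a-y_b)-2.
\]
This does not depend on $t$, and it vanishes when $ab$ is an edge. By Lemma~\ref{lem:kin}, every edge has constant length.

Next, let $b$ and $c$ be distinct neighbours of a vertex $a$. Then $y_b\ne y_c$, by \eqref{eq:hyp}. By \eqref{eq:edge}, the ratio $(z_a-z_b)/(z_a-z_c)$ is a non-zero constant multiple of $(\bar q_b/q_b)(q_c/\bar q_c)$. This is a non-constant rational function of $t$, with constant modulus on the real line. So the angle between $ab$ and $ac$, and with it the distance $|z_b-z_c|$, is not constant on any interval.

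A connected subgraph on three or more vertices contains two adjacent edges. Therefore no subframework on three or more vertices is rigid, at any time $t$. It remains to deal with collinearity.

\begin{claim}\label{claim:col}
If $y_a,y_b,y_c$ are distinct, then $z_a(t),z_b(t),z_c(t)$ are collinear for only finitely many $t$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:col}]
Let $w_a$ be the rational function that equals $\bar z_a$ for real $t$. If the claim fails, then the determinant with rows $(1,z_a,w_a)$, $(1,z_b,w_b)$, $(1,z_c,w_c)$ vanishes identically. Of its entries, only $z_a$ has a pole at $t_a=-y_a-\ii\eta_a$. Taking the residue there gives $w_b(t_a)=w_c(t_a)$.

From \eqref{eq:traj} we compute
\[
\eta_a\big(2\re w_b(t_a)-1\big)=
\begin{cases}
\dfrac{(y_a-y_b)^2-4}{(y_a-y_b)^2+4} & \text{if }\eta_b=\eta_a,\\[8pt]
-1 & \text{if }\eta_b\ne\eta_a,
\end{cases}
\]
and likewise for $c$. The first expression is greater than $-1$ and is strictly increasing in $|y_a-y_b|$. So if $\eta_b=\eta_a$, then also $\eta_c=\eta_a$, and $|y_a-y_b|=|y_a-y_c|$.

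Two of the three signs agree, hence all three do. The conclusion then holds with any of the three points in the role of $a$. But three distinct real numbers cannot be mutually equidistant.
\end{proof}

We now choose $t$ outside a finite set, so that the points $z_a(t)$ are distinct and no triple covered by Claim~\ref{claim:col} is collinear. The neighbours of any vertex have distinct second coordinates, so both assertions of Theorem~\ref{thm:transfer} follow. \qed

\subsection{Many pairs on a hyperbola}
The next lemma is a variant of the constructions in \cite{OpenAI,Remarks,BSSZ}. We include a proof because we need the second coordinates to be distinct.

The only deep input is the theorem of Golod and Shafarevich \cite{GS,Roq}, which gives a real quadratic field with an infinite $2$-class field tower. Consequently there are a constant $\Lambda$ and a prime $p$ with the following property. For each $d\in\{2,4,8,\dots\}$ there is a totally real field $K$ of degree $d$ and discriminant $\Lambda^d$ in which $p$ is unramified.

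\begin{lem}\label{lem:nf}
There is $\delta>0$ such that, for all large $n$, some set of $n$ points of $\R^2$ with distinct second coordinates contains $\gg n^{1+\delta}$ pairs satisfying \eqref{eq:hyp}.
\end{lem}

\begin{proof}
Take $K$ as above, with embeddings $\sigma_1,\dots,\sigma_d$ and ring of integers $\OO_K$. Since $p$ is unramified, $\sqrt p\notin K$. Each $\sigma_l$ therefore extends to two real embeddings $\sigma_l^\pm$ of $K(\sqrt p)$. Together these embed $\OO=\OO_K[\sqrt p]$ in $\R^{2d}$ as a lattice of covolume $C^{2d}$, where $C=(2\Lambda\sqrt p)^{1/2}$.

A non-zero algebraic integer has a conjugate of modulus at least $1$. By a packing argument, a totally real field of degree $D$ thus contains at most $(2X+1)^D$ integers with all conjugates in $[-X,X]$.

Put $C_1=1+2\log C$ and fix an integer $J\ge32C_1(2C^2+1)$. For each $(j_1,\dots,j_d)\in\{0,\dots,J-1\}^d$, Minkowski's theorem gives a non-zero $\alpha\in\OO$ with
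\[
|\sigma_l^+\alpha|\le Ce^{j_l},\qquad |\sigma_l^-\alpha|\le Ce^{-j_l}\qquad(1\le l\le d).
\]
Its relative norm $\mu\in\OO_K$ is non-zero and satisfies $|\sigma_l\mu|\le C^2$ for all $l$.

Given $\alpha$, the index $j_l$ is confined to an interval of length $\log(C^2/|\sigma_l\mu|)$. Since $\prod_l|\sigma_l\mu|\ge1$, the inequality of arithmetic and geometric means shows that the same $\alpha$ arises at most
\[
\prod_{l=1}^d\Big(1+\log\frac{C^2}{|\sigma_l\mu|}\Big)\le C_1^d
\]
times. There are at most $(2C^2+1)^d$ possible values of $\mu$. Hence there is a set $T$ of at least $32^d$ of our elements $\alpha$, all with the same relative norm $\mu$.

Let $X=Ce^J$, and let $\OO(r)$ be the set of elements of $\OO$ with all conjugates in $[-r,r]$. Cutting $[-2X,2X]^{2d}$ into cubes of side $X$ shows that
\[
N:=|\OO(2X)|\le16^d|\OO(X)|.
\]
Since $\OO(X)+T\subseteq\OO(2X)$, at least $2^dN$ ordered pairs in $\OO(2X)$ have their difference in $T$. The map
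\[
\beta\mapsto\Big(\frac{2\sigma_1^+\beta}{\sigma_1\mu},\ \sigma_1^-\beta\Big)
\]
is injective in the second coordinate, and it takes each such pair to a solution of \eqref{eq:hyp}.

Finally, $N\le M^d$ for the constant $M=(4X+1)^2$. Given $n\ge M^2$, let $d$ be the largest power of two with $M^d\le n$. Then $2^d>n^\delta$, where $\delta=\log2/(2\log M)$. Take $\lfloor n/N\rfloor$ generic translates of the set just constructed, and add generic points to make $n$ in all.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:lower}}
Partition the set given by Lemma~\ref{lem:nf} into two classes, so that at least half of the pairs satisfying \eqref{eq:hyp} are separated. Then apply Theorem~\ref{thm:transfer}. \qed

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:moving}}

We start with Theorem~\ref{thm:moving}. Put $\alpha=4/3+\eps$. Choose an integer $c_0\ge2$ so large that
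\begin{equation}\label{eq:gamma}
\gamma:=\frac12+\frac1{2c_0}\qquad\text{satisfies}\qquad\alpha(2-\gamma)>2,
\end{equation}
and set $k=4^{2c_0+2}+1$. Implied constants may depend on $\eps$ from now on, but never on $H$ or on the motion.

\subsection{Recording the motion at $k$ times}
For any two adjacent edges of $H$, the squared cosine of the angle between them is a non-constant analytic function of time. We can therefore choose times $t_1,\dots,t_k$ at which each of these functions takes $k$ distinct values.

Identify a vertex with the point $v=(v_1,\dots,v_k)\in(\C^2)^k$, where $v_r\in\R^2$ is its position at time $t_r$. We extend the dot product bilinearly to $\C^2$ and write $|a|^2=a\cdot a$. For $a=(a_1,a_2)$ put
\[
z(a)=a_1+\ii a_2,\qquad w(a)=a_1-\ii a_2,
\]
so that $|a|^2=z(a)w(a)$.

Every ordered edge of $H$ lies in
\[
\Sigma=\big\{(u,v):\ |v_1-u_1|^2=\dots=|v_k-u_k|^2\ne0\big\}.
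\]
On $\Sigma$ we have the regular functions
\[
\zeta_r=\frac{z(v_r-u_r)}{w(v_r-u_r)}.
\]
For an edge with direction angle $\theta$ at time $t_r$, we have $\zeta_r=e^{2\ii\theta}$.

Given $u$, call a set of points $v$ \emph{$u$-thin} if it is defined by one of the following conditions:
\begin{enumerate}
\item[(i)] $v_r$ lies on a given line of $\C^2$, for a given $r$;
\item[(ii)] $\zeta_r\zeta_{r'}$ or $\zeta_r/\zeta_{r'}$ takes a given value, for given $r\ne r'$.
\end{enumerate}
If $u$ is a vertex, then a $u$-thin set contains at most two of its neighbours. For (i) this holds because no three vertices are collinear. For (ii), two neighbours would span an angle at $u$ with the same squared cosine at times $t_r$ and $t_{r'}$.

\subsection{The dimension of neighbourhoods}\label{sec:dim}
Let $E$ be an irreducible subvariety of the closure of $\Sigma$ that meets $\Sigma$. Let $U$ and $V$ be the closures of its two projections, and put
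\[
m=\dim U,\qquad m'=\dim V,\qquad c=m+m'-\dim E.
\]
The fibres $E^v=\{u:(u,v)\in E\}$ and $E_u=\{v:(u,v)\in E\}$ have generic dimensions
\[
j=m-c\qquad\text{and}\qquad j'=m'-c,
\]
respectively.

Let $E^*$ be the set of $(u,v)\in E\cap\Sigma$ such that some $u$-thin set contains a neighbourhood of $v$ in $E_u$. This set is constructible, and it is the same for the Zariski and the classical topology. We say that $E$ is \emph{thin} if $E^*$ is dense in $E$.

\begin{claim}\label{claim:dim}
Suppose that $j'\ge1$ and that $E$ is not thin. Then $j\le c+2$. Moreover, if $j>c$, then $k\le\max(4^m,\,m'+4)$.
\end{claim}

We prove this in Section~\ref{sec:claim}, and first derive the theorems from it.

\subsection{Proof of Theorem~\ref{thm:moving} assuming Claim~\ref{claim:dim}}
For a subvariety $E$ of the closure of $\Sigma$, let $I_E(n)$ be the largest number of ordered edges of $H$ in $E\cap(P\times Q)$, where $P$ and $Q$ are sets of at most $n$ vertices. We prove by induction on $\dim E$ that, for every $D$,
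\begin{equation}\label{eq:ind}
I_E(n)\ll_D n^\alpha\qquad\text{whenever }\deg E\le D.
\end{equation}
Theorem~\ref{thm:moving} is the case where $E$ is the closure of $\Sigma$.

The case of dimension zero is trivial. We may assume that $E$ is irreducible and meets $\Sigma$, and we use the notation of Section~\ref{sec:dim}. By the inductive hypothesis, we may discard the edges in any proper subvariety of $E$ of bounded degree. In particular, we discard those $(u,v)$ for which $\dim E^v>j$ or $\dim E_u>j'$.

Each fibre has degree at most $D$, so if $j=0$ or $j'=0$, then at most $Dn$ edges remain. If $E$ is thin, we also discard the edges outside $E^*$. Each component of $E_u$ then carries at most two of the remaining edges, so at most $2Dn$ edges remain. The same applies if $E$ becomes thin when $u$ and $v$ are interchanged.

In all other cases Claim~\ref{claim:dim} applies on both sides, and we have
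\begin{equation}\label{eq:ratio}
j\le\gamma m\qquad\text{and}\qquad j'\le\gamma m'.
\end{equation}
Indeed, if $c\ge c_0$, then $j/m\le(c+2)/(2c+2)\le\gamma$. If $c<c_0$, then $m,m'\le2c_0+2$, so our choice of $k$ forces $j\le c$, that is, $j\le m/2$. The argument for $j'$ is identical.

Let $R$ be a large constant, and suppose that $|P|\le n_1$ and $|Q|\le n_2$, where $n_2\ge R$. Choose a generic real linear map $\pi$ from $(\C^2)^k$ to $\C^m$. It is injective on $P$, and $\pi(U)$ is dense in $\C^m$. Apply Theorem~\ref{thm:GK} to $\pi(P)$, obtaining a polynomial $g$. The edges with $g(\pi(u))=0$ lie in a proper subvariety of $E$ of degree $O_{D,R}(1)$, and we discard them.

For a cell $\Omega$, let $P_\Omega$ be the set of $u\in P$ with $\pi(u)\in\Omega$. Let $Q_\Omega$ be the set of $v\in Q$ joined to $P_\Omega$ by a remaining edge. By Theorem~\ref{thm:cross}, applied to the closure of $\pi(E^v)$, and by \eqref{eq:ratio},
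\[
\sum_\Omega|Q_\Omega|\ll_D n_2R^{j/m}\le n_2R^\gamma.
\]
Cut each $Q_\Omega$ into as few pieces of size at most $n_2R^{\gamma-1}$ as possible. The remaining edges are then covered by $O_D(R)$ products $P'\times Q'$ with
\[
|P'|\le n_1/R,\qquad|Q'|\le n_2R^{\gamma-1}.
\]

Let $n\ge R^2$. We perform this step with $n_1=n_2=n$. We then repeat it inside each product, with the roles of the two sides exchanged. This yields
\[
I_E(n)\le C_1R^2\,I_E\big(nR^{\gamma-2}\big)+C_2n^\alpha,
\]
where $C_1=O_D(1)$, and $C_2=O_{D,R}(1)$ accounts for all discarded edges. By \eqref{eq:gamma} we can fix $R$ so that $C_1R^{2-\alpha(2-\gamma)}\le1/2$. Now \eqref{eq:ind} follows by induction on $n$, starting from the trivial bound for $n<R^2$. \qed

\subsection{Conclusion of the proof of Theorem~\ref{thm:upper}}
We may assume that $\eps<2/3$. Put $\beta=4/3+\eps$, and now let $\alpha=4/3+\eps/2$. We first count the bodies of a given size.

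\begin{lem}[Rich bodies]\label{lem:rich}
Consider a flex of $n$ vertices during which no three are collinear. For $2\le s\le n$, the number of bodies with at least $s$ vertices is $O\big((n/s)^\alpha\big)$.
\end{lem}

\begin{proof}
Keep each vertex independently with probability $2/s$, and let $N$ be the number of vertices kept. A body with at least $s$ vertices retains two or more of them with probability $\gg1$. In each body that does, join one pair of retained vertices by an edge.

These edges have constant length. By Lemma~\ref{lem:bodies}, they are distinct and no two adjacent ones make a constant angle. By Theorem~\ref{thm:moving} there are $O(N^\alpha)$ of them. It remains to note that
\[
\mathbb{E}N^\alpha\le(\mathbb{E}N^2)^{\alpha/2}\ll(n/s)^\alpha.\qedhere
\]
\end{proof}

We show by induction on $n$ that a framework on $n$ vertices, with no three collinear and with no rigid part, has at most $Cn^\beta$ edges. For $n\le3$ this holds if $C\ge1$.

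For $n\ge4$ the framework has a flex. We shorten it so that no three vertices become collinear. Every body is a proper subset of the vertices, so the inductive hypothesis applies to it. Let $\lambda\in(0,1)$ be a small constant.

\smallskip
\textbf{Case 1:} every body has fewer than $\lambda n$ vertices. Each edge lies in a body. Applying Lemma~\ref{lem:rich} and summing over the powers of two $s$ with $2\le s<\lambda n$, we bound the number of edges by
\[
C\sum_s(2s)^\beta\,O\big((n/s)^\alpha\big)=O(\lambda^{\beta-\alpha})\cdot Cn^\beta.
\]
We fix $\lambda$, depending only on $\eps$, so that this is at most $Cn^\beta$.

\smallskip
\textbf{Case 2:} some body has $n-q\ge\lambda n$ vertices. By Lemma~\ref{lem:bodies}, at most $q$ edges join it to its complement. We apply the inductive hypothesis to the body and to its complement. Since $q\le(1-\lambda)n$, the number of edges is at most
\[
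C(n-q)^\beta+Cq^\beta+q\le Cn^\beta-Cq\,n^{\beta-1}\big(1-(1-\lambda)^{\beta-1}\big)+q.
\]
This is at most $Cn^\beta$ once $C\ge\big(1-(1-\lambda)^{\beta-1}\big)^{-1}$. \qed

\section{Proof of Claim~\ref{claim:dim}}\label{sec:claim}

If $j>c$, then a dimension count produces infinitely many neighbourhoods $E_u$ that share a point and a tangent vector. We show that this is incompatible with having equal edge lengths at many different times.

\subsection{Tangent vectors to neighbourhoods}
By generic smoothness, there is a smooth dense open subset $E^\circ$ of $E\cap\Sigma$ on which both projections are submersions into the smooth parts of $U$ and $V$. Let
\[
\Xi=\big\{(u,v,\xi):\ (u,v)\in E^\circ,\ \xi\in T_vE_u\big\}.
\]
This is a vector bundle of rank $j'$ over $E^\circ$. After replacing $\Xi$ by a component of an unramified double cover, we have a regular function $\ell\ne0$ with $\ell^2=|v_r-u_r|^2$ for all $r$. The variety $\Xi$ is smooth and irreducible.

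Write $\xi=(\xi_1,\dots,\xi_k)$, and define
\[
e_r=\frac{v_r-u_r}{\ell},\qquad\rho=e_r\cdot\xi_r,\qquad s_r=\det(e_r,\xi_r),\qquad g_r=|\xi_r|^2.
\]
Here $\rho$ is the derivative of $\ell$ along $\xi$, so it does not depend on $r$. Since $|e_r|^2=1$, we have
\begin{equation}\label{eq:pyth}
s_r^2=g_r-\rho^2.
\end{equation}
The logarithmic derivative of $z(e_r)$ along $\xi$ is $\ii s_r/\ell$, and $\zeta_r=z(e_r)^2$.

Call a point $(u,v,\xi)$ of $\Xi$ \emph{$r$-flat} if the following holds: every analytic arc in $E_u$ that passes through $v$ with velocity $\xi$ has acceleration $A$ at $v$ satisfying $\det(\xi_r,A_r)=0$. Take local coordinates in which $E^\circ\to U$ is a linear projection. In these coordinates, $r$-flatness is the vanishing of finitely many holomorphic functions. So the $r$-flat points form a closed analytic subset of $\Xi$.

Since $E$ is not thin, none of the following conditions holds on all of $\Xi$.
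\begin{itemize}
\item $s_r=0$. Otherwise $\zeta_r$ is locally constant on the fibres $E_u$, so $v_r$ is locally confined to a line through $u_r$.
\item $s_r=\pm s_{r'}$, with $r\ne r'$. Otherwise $\zeta_r\zeta_{r'}^{\mp1}$ is locally constant on the fibres.
\item $r$-flatness. Otherwise the map $v\mapsto v_r$ never has rank two on a fibre of $E^\circ$. Near a generic point it then has rank one, and its image is a curve of zero curvature, that is, part of a line.
\end{itemize}
Call a point of $\Xi$ \emph{good} if it satisfies none of these conditions. As $\Xi$ is a connected complex manifold, the good points form a dense open set in the classical topology. At a good point all $\xi_r$ are non-zero, and by \eqref{eq:pyth} the numbers $g_r$ are distinct.

Consider the map $(u,v,\xi)\mapsto(v,\xi)$ from $\Xi$ to the tangent bundle of the smooth part of $V$. The source has dimension $m'+j+j'$, and the target has dimension $2m'=m'+c+j'$. So every component of every fibre has dimension at least $j-c$.

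Let $\Phi$ be the fibre through a good point. On $\Phi$, the equations $|e_r|^2=1$ and $e_r\cdot\xi_r=\rho$ leave at most two possibilities for $e_r$ once $\rho$ is known. Moreover $u_r=v_r-\ell e_r$. Hence $\rho$ and $\ell$ determine a point of $\Phi$ up to finitely many choices, and $\dim\Phi\le2$. This proves that $j\le c+2$.

From now on we assume that $j>c$, and we distinguish two cases.

\subsection{The case where the edges are tangent to $U$}
Suppose that $v-u\in T_uU$ for all $(u,v)\in E^\circ$. We show that $k\le4^m$.

Fix a good point $(u,v,\xi)$. Take an irreducible algebraic curve in $E_u$ that is smooth at $v$ and tangent to $\xi$ there. Let $\Gamma$ be the smooth projective curve whose function field is obtained by adjoining $\ell$ to the function field of this curve.

The vector $e=(e_1,\dots,e_k)$ is a rational function on $\Gamma$ with values in the $m$-dimensional space $T_uU$. So the functions
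\[
\varphi_r=z(e_r)\qquad\text{and}\qquad1/\varphi_r=w(e_r)
\]
all lie in a vector space $L\subset\C(\Gamma)$ of dimension at most $m$. No two of the $\varphi_r$ are proportional, because their logarithmic derivatives $\ii s_r/\ell$ at $v$ are distinct.

Now consider
\[
Z=\{(\varphi,\psi)\in L\times L:\ \varphi\psi=1\}.
\]
This variety is defined by equations of degree at most two in at most $2m$ variables. By B\'ezout's inequality it has at most $4^m$ components.

The poles of the functions in $L$ are bounded by a fixed divisor. If $(\varphi,\psi)\in Z$, then this divisor bounds both the poles and the zeros of $\varphi$. So there are only finitely many such $\varphi$ up to a scalar factor. The components of $Z$ are therefore exactly the curves $\{(\lambda\varphi,\lambda^{-1}\psi):\lambda\ne0\}$. The functions $\varphi_r$ give $k$ different components, and so $k\le4^m$.

\subsection{The remaining case}
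The condition $v-u\in T_uU$ is Zariski closed on $E^\circ$. If it does not hold everywhere, then we can choose a good point $(u,v,\xi)$ at which it fails. We show that $k\le m'+4$.

Since $j>c$, the fibre $\Phi$ contains an irreducible curve $\Gamma$ through this point. Along $\Gamma$ the quantities $v$, $\xi$ and $g_r$ are constant, while $u$, $\ell$, $\rho$ and $s_r$ may vary.

The function $\rho$ is not constant on $\Gamma$. If it were, then $e$ would take finitely many values and hence be constant. The points $v-\ell e$ would then fill a dense subset of the line through $u$ and $v$. This line would lie in $U$, contrary to $v-u\notin T_uU$.

Any two arcs in $V$ through $v$ with velocity $\xi$ have accelerations that differ by an element of $T_vV$. So all these accelerations lie in one vector space $Y$ of dimension at most $m'+1$.

Let $(u',v,\xi)\in\Gamma$, and take an arc in $E_{u'}$ through $v$ with velocity $\xi$ and acceleration $A$. The squared lengths at the $k$ times agree along the arc. Differentiating twice, we see that
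\[
h=g_r+\ell\,e_r\cdot A_r
\]
does not depend on $r$. Put $y=\ell A\in Y$. Using the identity
\[
g_r\,(e_r\cdot y_r)=\rho\,(\xi_r\cdot y_r)-s_r\det(\xi_r,y_r),
\]
we conclude that $(y,h)$ is a common zero of the affine-linear functions
\begin{equation}\label{eq:fr}
f_r(y,h)=\rho\,(\xi_r\cdot y_r)-s_r\det(\xi_r,y_r)+g_r^2-g_rh
\end{equation}
on $Y\times\C$, with $\rho$ and $s_r$ evaluated at $(u',v,\xi)$.

At most one of the $g_r$ is zero, and we drop that index. The coefficients of the remaining $f_r$ lie in the subfield $F$ of $\C(\Gamma)$ generated over $\C$ by $\rho$ and the remaining $s_r$. The polynomials $g_r-\rho^2$ are squarefree and pairwise coprime in $\C[\rho]$. By \eqref{eq:pyth}, for each $r$ there is therefore an automorphism of $F$ over $\C(\rho)$ that changes the sign of $s_r$ and fixes the other $s_{r'}$.

Suppose that $k>m'+4$. The affine-linear functions on $Y\times\C$ with coefficients in $F$ form a space of dimension at most $m'+3$. So some $f_r$ is an $F$-linear combination of the others.

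Apply to this relation the automorphism that changes the sign of $s_r$. It fixes every $f_{r'}$ with $r'\ne r$, so the image of $f_r$ is also a combination of these functions. Subtracting the two relations and using \eqref{eq:fr}, we find that
\[
\det(\xi_r,y_r)\quad\text{is an $F$-linear combination of the }f_{r'}.
\]

The coefficients of this combination are regular at all but finitely many points of $\Gamma$. At each such point, every common zero of the $f_{r'}$ satisfies $\det(\xi_r,y_r)=0$, so the point is $r$-flat. But all points of $\Gamma$ close to $(u,v,\xi)$ are good. This contradiction shows that $k\le m'+4$, and completes the proof of Claim~\ref{claim:dim}. \qed

\appendix

\section{The Lorentzian plane}

We prove Proposition~\ref{prop:lorentz}. The example is modelled on the first rational solutions of the Korteweg--de Vries equation \cite{AM}, but it is verified directly.

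The vertices are the integer pairs $(x,T)$ with $1\le x\le M$ and $|T|\le2M^3$. Two distinct vertices are joined if
\[
T-T'=-(x-x')^3.
\]
Every vertex with $|T|\le M^3$ has $M-1$ neighbours. So there are $n\ll M^4$ vertices and $\gg M^5$ edges. At time $t>0$, put $\tau=t+x$ and place $(x,T)$ at
\[
(z,w)=\big(\tau^3+T,\ 1/\tau\big).
\]
These points are distinct. Along an edge we have
\[
z-z'=3(x-x')\tau\tau',\qquad w-w'=-\frac{x-x'}{\tau\tau'},
\]
so its squared length is the constant $-3(x-x')^2$.

Consider distinct neighbours of $(x,T)$, indexed by $l$. Their first coordinates $x_l$ are distinct, and $\lambda_l=x-x_l$ is non-zero. The squared distance between two of them is
\[
-3\Big(\lambda_1^2+\lambda_2^2-\lambda_1\lambda_2\Big(\frac{\tau_1}{\tau_2}+\frac{\tau_2}{\tau_1}\Big)\Big),
\]
which is not constant on any interval. Hence no subframework on three or more vertices is rigid.

Finally, suppose that three neighbours are collinear for infinitely many $t$. Then the determinant with rows $(1,z_l,w_l)$ vanishes identically. Its residue at $t=-x_1$ gives
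\[
(x_2-x_1)^3+(x-x_2)^3=(x_3-x_1)^3+(x-x_3)^3.
\]
Since $x\ne x_1$ and $x_2\ne x_3$, this simplifies to $x+x_1=x_2+x_3$. In the same way $x+x_2=x_1+x_3$. So $x_1=x_2$, a contradiction. Thus all but finitely many $t>0$ give the required framework. \qed

\end{document}
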